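# When not to select: the exact predictive price of Bayesian model expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations suggest that a large Bayesian regression with a sensible joint prior predicts about as well as a selected smaller one. We prove when this holds for normal linear models with Gaussian covariates. Expand a small base model by any number of covariates, with a Beta$(a,b)$ prior on $R^2$ and an arbitrary prior on the direction of the new coefficients. If $b\ge1$, the worst-case expected loss in leave-one-out log predictive density, summed over all $n$ observations, tends to exactly $2a$. If $b<1$, it is at least of order $n^{1-b}$. Apart from the boundary case $b=1$, safe expansion is therefore equivalent to predictive consistency. We also prove an oracle inequality for the ordinary posterior predictive that allows misspecified responses. For the R2D2 prior with $p$ covariates and concentration $\alpha$, it gives a sharp threshold. When $s\log p\ll n$, the full model matches the best $s$-sparse submodel if $\alpha ps\ll n^2$, and can fail to if $\alpha ps\gg n^2$.

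## 1 Introduction

A modeller with many candidate covariates can keep them all or select a few. Riha et al. (2026) argue that keeping them all is usually safe if the prior is *predictively consistent*, meaning that the prior variance of the linear predictor stays bounded and stabilises as the model grows. Their evidence on predictive performance comes from simulations. They leave open whether this condition guarantees anything about the expected log predictive density (elpd), and when selection is still needed.

We answer these questions for normal linear regression with Gaussian covariates. Specifically, we

- determine the worst-case elpd cost of expanding a model, over all dimensions, correlations, true coefficients and priors on the coefficient direction (Theorem 1);
- prove an oracle inequality for general priors with a learned scale, including under nonlinear and heteroskedastic data-generating processes (Theorem 2);
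- locate the threshold beyond which selection beats the full R2D2 model (Theorem 3).

All results concern the untempered posterior predictive at the actual sample size.

### 1.1 Takeaways for modellers

**(1) The price of expansion does not grow with the number of covariates.** Take the Beta$(1,2)$ prior used by Riha et al. and place it on the realised $R^2$. With $n=100$, the expected $\mathrm{elpd}_{\rm loo}$ of the expanded model is at most $2.36$ below that of the intercept-only model, for every $p$. This is less than the customary threshold of $4$.

**(2) The prior on $R^2$ decides whether expansion is safe.** The direction of the coefficient vector may follow a ridge, horseshoe, spike-and-slab or any other prior. The guarantee only needs the Beta density to be bounded near $R^2=1$.

**(3) A safe prior can still miss a sparse signal.** With concentration $\alpha=1$, the full R2D2 model competes with sparse selection when $p=O(n)$, but not when $ps\gg n^2$. The choice $\alpha=\min(1,n/p)$ removes this restriction.

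### 1.2 Related work

#### 1.2.1 Predictive guarantees for big models

Prior mass conditions bound the predictive risk averaged over sample sizes $1,\dots,n$ (Barron, 1998). They do not by themselves control the risk at size $n$, and misspecified Bayesian regression can behave badly (Grünwald and van Ommen, 2017). Contraction results for shrinkage priors assume a sparse truth (Castillo et al., 2015; Zhang et al., 2022). Sharp oracle inequalities for exponential weights concern squared error and need a sufficiently high temperature (Leung and Barron, 2006; Dalalyan and Tsybakov, 2008; Høgsgaard et al., 2026). Barbier et al. (2021) find exact risks under mismatch for Gaussian priors with $p$ proportional to $n$. Our upper bounds need no averaging over sample sizes, tempering, sparse truth or log-concave prior.

#### 1.2.2 Priors on $R^2$ and shrinkage

We use the Bayesian $R^2$ of Gelman et al. (2019). Beta priors on $R^2$ underlie the R2D2 prior (Zhang et al., 2022; Aguilar and Bürkner, 2023) and the `R2` prior in `rstanarm`. The link between superharmonic marginal densities and risk is due to Stein (1981), and was extended to prediction by Komaki (2006) and George et al. (2006). That literature compares a shrinkage prior with a flat prior on the *same* model. We compare with a *smaller* model, uniformly in the dimension added. Our scale conditions are close to the generalised unimodality of Olshen and Savage (1970). Appendix B uses the harmonic-mean identity for leave-one-out densities (Gelfand and Dey, 1994).

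### 1.3 Structure of this paper

Section 2 sets up the problem and gives the intuition. Section 3 states the general results, Section 4 applies them to the R2D2 prior, and Section 5 discusses their limits. The proofs are in Appendices A–C.

## 2 Methods

### 2.1 Key concepts

**Predictive performance.** Conditioning on the covariates throughout, write
$$\mathrm{elpd}_{\rm loo}(\mathrm M)=\sum_{i=1}^n\log p_{\mathrm M}(y_i\mid y_{-i}).$$
Expectations of this quantity are over both covariates and responses.

**Base and expanded models.** Let $X_0$ be a fixed $n\times k$ matrix of rank $k$ with all leverages below one, and put $N=n-k$. For an $n\times p$ matrix $X$ of further covariates, consider
$$\mathrm M_0:\ y\sim\mathrm N(X_0\gamma,\sigma^2I),\qquad \mathrm M_1:\ y\sim\mathrm N(X_0\gamma+X\beta,\sigma^2I).$$
Both models use the reference prior $d\gamma\,d\sigma/\sigma$. Let $\tilde X$ and $\tilde y$ be the coordinates of $X$ and $y$ in an orthonormal basis of $\mathrm{col}(X_0)^\perp$.

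**$R^2$ priors.** An *$R^2(a,b)$ prior* for $\mathrm M_1$ has the form
$$\beta=\sigma tu,\qquad |\tilde Xu|^2=N,\qquad R^2=\frac{t^2}{1+t^2}\sim\mathrm{Beta}(a,b),$$
with $t$, $u$ and $(\gamma,\sigma)$ independent. The law of the direction $u$ is arbitrary and may depend on $\tilde X^T\tilde X$. It stays fixed when a response is left out. Any prior with $\tilde X\beta\neq0$ almost surely supplies such a direction by rescaling.

If $X_0$ is an intercept, $R^2$ is the realised Bayesian $R^2$. The prior signal variance in units of $\sigma^2$ is $\mathbb Et^2$, which is finite exactly when $b>1$. This is the predictive consistency condition of Riha et al. (2026, Section 4.1).

**The price of expansion.** Call a data-generating process (DGP) *Gaussian* if the rows of $(X,y)$ are independent Gaussian vectors with a common covariance, means linear in the rows of $X_0$, and $\mathrm{Var}(y_i\mid x_i)>0$. Define
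$$\mathcal L(a,b)=\sup\ \mathbb E\big[\mathrm{elpd}_{\rm loo}(\mathrm M_0)-\mathrm{elpd}_{\rm loo}(\mathrm M_1)\big],$$
where the supremum is over all $p$, all Gaussian DGPs and all $R^2(a,b)$ priors.

### 2.2 Illustrative example

Let $y\sim\mathrm N(\theta^*,I_p)$ and take the prior $\theta=tu$, with $u$ arbitrary and independent of $t$. Suppose the log-density of $\log t$ has bounded slope, at most $L$. Write $\langle\cdot\rangle$ for the posterior mean and $\hat\theta=\langle\theta\rangle$. Integration by parts in $\log t$ gives $\langle\theta\cdot(\theta-y)\rangle\le L$. Stein's identity then gives
$$\mathbb E|\hat\theta-\theta^*|^2-|\theta^*|^2=\mathbb E\big[2\langle\theta\cdot(\theta-y)\rangle-|\hat\theta|^2\big]\le2L.$$
So one learned scale keeps the full model within a constant of the empty model, in any dimension. For the log score in regression with unknown variance, we replace Stein's identity by an average over rotations of the sample.

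## 3 Properties of safe priors

### 3.1 The exact price of expansion

**Theorem 1.** *Fix $a,b>0$.*

1. *Let $b\ge1$ and $\lambda=2aN+4a+4$. If $N\ge5$ and the denominator below is positive, then*
$$\mathcal L(a,b)\le\frac{n\lambda}{(N-4)(N-\frac12)-3\lambda}.$$
2. *For every $b$, $\liminf_{N\to\infty}(N/n)\,\mathcal L(a,b)\ge2a$.*
3. *If $b<1$, there is $c>0$ such that $\mathcal L(a,b)\ge c\,nN^{-b}$ for all large $N$.*

*In particular, if $k=o(n)$, then $\mathcal L(a,b)\to2a$ for $b\ge1$ and $\mathcal L(a,b)\to\infty$ for $b<1$.*

The proof is in Appendix A. The Bayes factor of $\mathrm M_1$ against $\mathrm M_0$ is a function $B$ on a sphere, and leaving out an observation amounts to a short random step on that sphere. For $b\ge1$ we show that the spherical Laplacian of $B$ is at most $\lambda B$. This inequality is linear in $B$, so it survives mixing over any prior on directions.

### 3.2 General priors and misspecified responses

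We now allow priors that are not normalised by the design, and compare with many submodels at once. The model is $y_i\sim\mathrm N(x_i^T\beta,v)$, with a data-independent prior $\Pi$ on $(\beta,v)\in\mathbb R^p\times[v_0,v_1]$. The constants $0<v_0<v_1$ and $K$ are fixed. Everything else may depend on $n$.

- **(D) Data.** The pairs $(x_i,y_i)$ are i.i.d., with $x_i\sim\mathrm N(0,\Sigma)$ and $y_i=\eta_i+\sigma_*\varepsilon_i$. The noise $\varepsilon_i\sim\mathrm N(0,1)$ is independent of $(x_i,\eta_i)$. The variable $\eta_i$ is conditionally independent of $x_i$ given at most $K$ linear functions of $x_i$. Also $\mathbb Ee^{\eta_i^2/K}\le2$ and $2v_0\le\sigma_*^2\le\mathbb Ey_i^2\le v_1/2$.
- **(P1) Bounded signal variance.** $\int\beta^T\Sigma\beta\,d\Pi\le K$.
- **(P2) Learned scale and noise.** For all $c\in[\frac12,1]$ and $w\in[v_0,v_1]$, the image of $\Pi$ under $(\beta,v)\mapsto(c\beta,\,c^2v+(1-c^2)w)$ is at most $c^{-K}\Pi$.

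Condition (D) includes dense linear models, nonlinear links and heteroskedastic noise. Condition (P1) is the variance bound in the definition of predictive consistency.

Condition (P2) holds whenever $\beta=\sqrt v\,\tau u$ with independent factors, $\tau^2/(1+\tau^2)$ has a Beta law, and $v$ has a Lipschitz log-density on $[v_0,v_1]$. Indeed, $(\log(\sqrt v\tau),v)$ then has a Lipschitz log-density, and the map moves these coordinates by $O(1-c)$ with Jacobian $c^2$. The law of $u$ is again arbitrary.

Let $\mathcal E_n=n^{-1}\mathbb E\,\mathrm{elpd}_{\rm loo}$. This is the expected out-of-sample log score after $n-1$ observations. For a coefficient vector $\beta^\circ$, put
$$w(\beta^\circ)=\mathbb E(y_1-x_1^T\beta^\circ)^2,\qquad \mathcal E(\beta^\circ)=-\tfrac12\log\big(2\pi e\,w(\beta^\circ)\big).$$
Thus $\mathcal E(\beta^\circ)$ is the best expected score of a normal linear model with coefficients $\beta^\circ$.

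Let $m$ be the marginal density of the response vector given $X$. Call a sequence $\beta_n^\circ$ *affordable* if, for each fixed $\delta\in(0,1]$,
$$\frac1n\Big[\log\frac{m(y-\delta X\beta_n^\circ)}{m(y)}\Big]_+\to0\quad\text{in probability.}$$
This says that the prior can absorb a shift by $\delta\beta_n^\circ$ at subexponential cost.

**Theorem 2.** *Assume (D), (P1) and (P2).*

1. *If $\eta_i$ is a linear function of $x_i$, then $\mathcal E_n\ge\mathcal E(0)-C/n$ for $n\ge C$, where $C$ depends only on $v_0,v_1,K$.*
2. *In general, $\liminf_n\,[\mathcal E_n-\mathcal E(\beta_n^\circ)]\ge0$ for every affordable sequence, including $\beta_n^\circ=0$.*

The proof is in Appendix B. There is no restriction on $p$ or $\Sigma$.

## 4 Example: the R2D2 prior

Fix $a>0$ and $b>1$, and let $v$ have a fixed Lipschitz log-density on $[v_0,v_1]$. The R2D2 prior is
$$\beta_j\sim\mathrm N(0,v\tau^2\phi_j),\qquad \frac{\tau^2}{1+\tau^2}\sim\mathrm{Beta}(a,b),\qquad\phi\sim\mathrm{Dirichlet}(\alpha,\dots,\alpha).$$
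For unit-variance covariates it satisfies (P1) and (P2) with $K$ independent of $p$ and $\alpha$.

**Theorem 3.** *Let the covariates have unit variances. Suppose $p\ge2$, $1/p\le\alpha\le1$, $s\ge1$ and $s\log p=o(n)$.*

1. *If $\alpha ps/n^2\to0$, then under (D)*
$$\mathcal E_n\ \ge\ \max\big\{\mathcal E(\beta^\circ):\ \beta^\circ\text{ has at most }s\text{ nonzero entries},\ |\beta^\circ|\le K\big\}-o(1).$$
2. *Suppose $\alpha ps/n^2\to\infty$, $v_0\le\frac12$ and $v_1\ge4$. Let $\Sigma=I$ and $y_i=x_i^T\beta^*+\varepsilon_i$, where $\beta^*$ has $s$ entries equal to $s^{-1/2}$ and all others zero. Then*
$$\mathcal E_n\to\mathcal E(0)=\mathcal E(\beta^*)-\tfrac12\log2.$$

The proof is in Appendix C. The benchmark in part 1 is an oracle that knows both the best subset and its Kullback–Leibler-minimising parameters. No selection rule that returns a normal linear model of that size and norm can beat it. In part 2 the full model learns nothing, although best-subset selection estimates $\beta^*$ consistently (Raskutti et al., 2011).

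## 5 Discussion

The results separate two reasons for selecting a model. One is fear of overfitting. A predictively consistent $R^2$ prior reduces the expected harm, relative to the base model, to an explicit constant. The other is that the prior may spread its variance too thinly to find a sparse signal. Predictive consistency does not prevent this, and for R2D2 it happens once $\alpha ps\gg n^2$.

There are several limitations. The proofs need Gaussian covariates and a normal likelihood, so they do not cover logistic regression. Theorems 2 and 3 restrict the noise variance to a compact interval, which may be arbitrarily wide. Part 3 of Theorem 1 is a worst case over direction priors, and a particular prior with $b<1$ may behave well. Finally, we compare with flat-prior base models of any size and with sparse oracles. We make no claim about submodels of size proportional to $n$ that carry their own shrinkage priors.

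## Appendix A. Proof of Theorem 1

### A.1 Reduction to the sphere

Let $\Delta_S$ be the Laplacian on the unit sphere of $\mathbb R^N$, and put $\hat y=\tilde y/|\tilde y|$. For $Z\sim\mathrm N(0,I_N)$, the direction of $\mu+Z$ has density
$$B_\mu(\omega)=\mathbb E\exp\big(\chi\,\mu\cdot\omega-|\mu|^2/2\big),\qquad\chi=|Z|,$$
with respect to the uniform law. Let $B$ be the prior average of $B_\mu$ over $\mu=t\tilde Xu$, so that $|\mu|^2=Nt^2$. Integrating out $\gamma$ and $\sigma$ shows that the marginal densities under $\mathrm M_0$ and $\mathrm M_1$ are proportional to $|\tilde y|^{-N}$ and $|\tilde y|^{-N}B(\hat y)$.

Varying $y_i$ moves $\tilde y$ along a line with a fixed unit direction $e$. Write $\hat y=e\cos\psi+\nu\sin\psi$, with $\nu\perp e$ a unit vector and $\psi\in(0,\pi)$. The line projects onto the half circle $\hat y'=e\cos\psi'+\nu\sin\psi'$. The weight $|\cdot|^{-N}$ on the line gives $\psi'$ the density proportional to $\sin^{N-2}\psi'$. Hence
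$$\frac{p_{\mathrm M_0}(y_i\mid y_{-i})}{p_{\mathrm M_1}(y_i\mid y_{-i})}=\frac{\mathbb E_{\psi'}B(\hat y')}{B(\hat y)}.\tag{1}$$

The rows of $(\tilde X,\tilde y)$ are i.i.d. centred Gaussian. Left multiplication by an orthogonal matrix therefore preserves their law, and it also preserves $\tilde X^T\tilde X$. So the law of (1) is unchanged if we take $e$ uniform and independent of the data. Then $\psi$ and $\psi'$ are i.i.d., and $\hat y'$ is a geodesic step from $\hat y$ of length $\varphi=|\psi-\psi'|$ in an independent uniform direction. Write $\mathcal TB(\hat y)$ for the mean of $B(\hat y')$ over this step.

### A.2 The upper bound

**Lemma A.1.** *If $b\ge1$, then $\Delta_SB\le\lambda B$ in the sense of distributions.*

*Proof.* By linearity we may fix $u$. Take a smooth $f\ge0$ on the sphere and let $h(\mu)=\int fB_\mu$. Both $h$ and its Euclidean Laplacian $\Delta h$ are bounded.

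The mean of $f$ at the direction of $\mu+\sqrt sZ$ is $h(\mu/\sqrt s)$. The heat equation therefore gives $\Delta h=-\mu\cdot\nabla h$. Let primes denote derivatives in $\log t$. Then $h'$ is bounded, and in polar coordinates
$$\Delta_Sh=-h''-(N-2+Nt^2)h'.$$
By rotation equivariance, the left side equals $\int B_\mu\Delta_Sf$.

Put $r=t^2/(1+t^2)$. The density of $\log t$ is $\pi\propto r^a(1-r)^b$, with
$$l:=\pi'/\pi=2a-2(a+b)r,\qquad l'=-4(a+b)r(1-r).$$
Integrate the previous equation against $\pi$, by parts. The boundary term is $-\pi h'+\pi'h-(N-2+Nt^2)\pi h$. It vanishes as $t\to0$ and has nonpositive upper limit as $t\to\infty$. The remaining integrand is $\Lambda\pi h$, where
$$\begin{aligned}\Lambda&=-l^2-l'+(N-2+Nt^2)l+2Nt^2\\&=2aN-2N(b-1)t^2-l^2-2l+4(a+b)r(1-r).\end{aligned}$$
Since $4(a+b)r=4a-2l$, the last three terms sum to at most $-l^2-4l+4a\le4+4a$. So $\Lambda\le\lambda$, and $\int B\Delta_Sf\le\lambda\int Bf$. ∎

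**Lemma A.2.** *Let $B\ge0$ be integrable with $\Delta_SB\le\lambda B$. Under the conditions on $N$ in part 1, almost everywhere*
$$\mathcal TB\le\Big(1+\frac{\lambda}{(N-4)(N-\frac12)-3\lambda}\Big)B.$$

*Proof.* The operator $\mathcal T$ is continuous on $L^1$. After smoothing with the heat semigroup, we may assume that $B$ is smooth.

*Spherical means.* In the variable $z=\sin^2(\varphi/2)$, the radial part of $\Delta_S$ is
$$\mathcal D=z(1-z)\partial_z^2+(N-1)(\tfrac12-z)\partial_z.$$
The equation $\mathcal D\Phi=\lambda\Phi$ has the solution $\Phi=\sum_jc_jz^j$ on $[0,1)$, with positive coefficients
$$c_0=1,\qquad c_{j+1}=\frac{\lambda+j(j+N-2)}{(j+1)\big(j+\frac{N-1}2\big)}\,c_j.$$
The mean $M$ of $B$ at distance $\varphi$ from $\hat y$ satisfies $\mathcal DM\le\lambda M$. Hence $\sin^{N-2}\varphi\,(\Phi\,\partial_\varphi M-M\,\partial_\varphi\Phi)$ is nonincreasing, and it starts at zero. It follows that $M\le B(\hat y)\Phi$.

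*The step length.* The density of $\varphi$ is proportional to $\int_0^{\pi-\varphi}[\sin\psi\sin(\psi+\varphi)]^{N-2}d\psi$. Substituting $\sin(\psi+\frac\varphi2-\frac\pi2)=x\cos\frac\varphi2$ turns this into
$$\cos^{2N-3}(\varphi/2)\int_{-1}^1\frac{(1-x^2)^{N-2}}{\sqrt{1-x^2\cos^2(\varphi/2)}}\,dx.$$
The integral decreases in $\varphi$. So $z$ is stochastically smaller than $\mathrm{Beta}(\frac12,N-1)$. As $\Phi$ is increasing, it suffices to bound $\mathbb E\Phi(z)$ under this Beta law.

*The Beta average.* Let $P$ be a partial sum of $\Phi$, so that $\mathcal DP\le\lambda P$. Put $A=\mathbb E[zP']$, and note that $\mathbb EP\le1+A$. For every polynomial $g$,
$$\mathbb E\big[z(1-z)g'+\big(\tfrac12-(N-\tfrac12)z\big)g\big]=0.$$
Taking $g=zP'$ gives
$$\lambda\,\mathbb E[zP]\ge\mathbb E[z\mathcal DP]=\tfrac12\mathbb E[zP'(N-4+3z)]\ge\tfrac12(N-4)A.$$
Taking $g=P$ gives $(N-\frac12)\mathbb E[zP]\le\frac12(1+3A)$. Together these yield $(N-4)(N-\frac12)A\le\lambda(1+3A)$. Solve for $A$ and let $P\uparrow\Phi$. ∎

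Given $\tilde X$, the law of $\hat y$ is absolutely continuous. The two lemmas therefore bound the expectation of (1). Part 1 follows from $\log x\le x-1$ by summing over $i$.

### A.3 The constant $2a$ is attained

Take $p=1$, correlation $\frac12$ between $x_i$ and $y_i$, and $u<0$. Let $\rho=\hat y\cdot\mu/|\mu|$, so that $\rho\to-\frac12$ in probability. Then $\log B(\hat y)=F(\rho)$, where
$$F(\rho)=\log\mathbb E\exp\big(\rho\chi|\mu|-|\mu|^2/2\big)$$
is convex and increasing. After one step, $\rho$ has conditional mean $\rho\,\mathbb E\cos\varphi$. By Jensen's inequality and convexity, the expected logarithm of (1) is at least
$$(1-\mathbb E\cos\varphi)\,\mathbb E[-\rho F'(\rho)].$$
Here $\mathbb E\cos\varphi=(\mathbb E\sin\psi)^2\le1-1/N$. It remains to show that $\liminf\mathbb E[-\rho F'(\rho)]\ge2a$.

Put $s=Nt$, $\bar\chi=\chi/\sqrt N$ and $k_N(s)=s^{2a-1}(1+s^2/N^2)^{-a-b}e^{-s^2/(2N)}$. For $\rho<0$,
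$$-\rho F'(\rho)=\frac{\mathbb E\int_0^\infty|\rho|s\bar\chi\,e^{-|\rho|s\bar\chi}k_N(s)\,ds}{\mathbb E\int_0^\infty e^{-|\rho|s\bar\chi}k_N(s)\,ds}\ge0.$$
The denominator is at most $\Gamma(2a)|\rho|^{-2a}\mathbb E\bar\chi^{-2a}$, and $\mathbb E\bar\chi^{-2a}\to1$. By Fatou's lemma, the ratio has lower limit at least $2a$ as $N\to\infty$ and $\rho\to-\frac12$. So the event $\rho<0$ contributes at least $2a-o(1)$.

For $\rho>0$, let $Q=\chi^2-2\rho\chi|\mu|+|\mu|^2\ge2(1-\rho)\chi|\mu|$. The derivative $F'(\rho)$ is the mean of $\chi|\mu|$ when $(\log\chi,\log t)$ has density proportional to $\chi^N\pi e^{-Q/2}$. Integrating by parts along the diagonal shows that $Q$ and $N+l$ have equal means. Thus $F'(\rho)\le(N+2a)/(2(1-\rho))$.

The event $\rho>0$ has exponentially small probability. Also $\mathbb E(1-\rho)^{-2}$ is bounded, because $\rho$ is stochastically smaller than a sample correlation under independence. By Cauchy–Schwarz this event contributes $o(1)$, which proves part 2.

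### A.4 Failure for $b<1$

The construction is a random codebook, in the spirit of the random energy model (Derrida, 1981). Take $p=N$, with $X$ and $y$ independent and standard Gaussian. Put $u=\sqrt N(\tilde X^T\tilde X)^{-1/2}d$, where the unit vector $d$ has a fixed law. After a rotation, $B$ is deterministic and $\hat y$ is uniform.

Given $(e,\nu)$, the points $\hat y$ and $\hat y'$ are then i.i.d. By Jensen's inequality, the expected logarithm of (1) is at least
$$\mathbb E\log\frac{B(\hat y)+B(\hat y')}{2\sqrt{B(\hat y)B(\hat y')}}\ \ge\ \log\frac3{2\sqrt2}\cdot\mathbb P\big(B(\hat y)\ge2B(\hat y')\big).\tag{2}$$

Given unit vectors $c_1,\dots,c_M$, let $d=(c_j+\omega)/\sqrt2$, with $j$ uniform and $\omega$ a uniform unit vector orthogonal to $c_j$. Let $T_j$ and $T_j'$ be the cotangents of the angles from $c_j$ to $\hat y$ and $\hat y'$. Then $B(\hat y)=M^{-1}\sum_jg(T_j)$ with $g=f_1/f_0$. Here $f_0(T)\propto(1+T^2)^{-N/2}$ is the density of $T_j$, and $f_1$ is the density of
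$$T^*=\frac{\varrho+Z_1}{\sqrt{(\varrho+Z_2)^2+Q}},\qquad\varrho=t\sqrt{N/2},\quad Z_1,Z_2\sim\mathrm N(0,1),\quad Q\sim\chi^2_{N-2},$$
with all variables independent. We need two estimates, for fixed $A\ge1$ and large $N$. The constants $c,C$ do not depend on $A$.

*First, $f_1\ge cN^{1-b}$ on $I=[1,1+1/N]$.* The event $\{N\le\varrho\le2N,\ |Z_2|\le1,\ Q\le2N\}$ has probability at least $cN^{-b}$. On it the denominator is $\varrho+O(1)$, so the conditional density of $T^*$ on $I$ is at least $cN$.

*Second, $\mathbb P(T^*\ge1-3A/N)\le CAN^{-b}$.* Put $\zeta=|Z_1|+|Z_2|$. Squaring the inequality gives
$$Q/4\le2\zeta(\varrho+\zeta)+(6A/N)(\varrho+\zeta)^2.$$
Outside an event of superpolynomially small probability, $Q\ge N/2$ and $\zeta\le N^{1/4}$. This forces $\varrho\ge cN/(\zeta+\sqrt A)$. Now use $\mathbb P(\varrho\ge x)\le C(N/x^2)^b$ and average over $\zeta$.

Draw the $c_j$ independently and uniformly. Condition on a pair $(\hat y,\hat y')$ with $\kappa:=N\varphi^2\in[A,2A]$. Since $\sqrt N(\psi-\psi')\Rightarrow\mathrm N(0,2)$, such pairs have probability bounded below for fixed $A$.

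With $x=c_j\cdot\hat y$, we have $c_j\cdot\hat y'=x\cos\varphi+\sqrt{1-x^2}\,W\sin\varphi$. Here $W$ is a coordinate of a uniform unit vector in $\mathbb R^{N-1}$, independent of $x$. So, given $T_j\in I$, the variable $N(T_j'-T_j)$ is asymptotically $\mathrm N(-\kappa,4\kappa)$. For large $A$, it follows that $T_j'$ lies in $I'=[1-3A/N,\,1-A/(2N)]$ with conditional probability at least $\frac34$. Its conditional density on $I'$ is at most $CN$. Since $f_0\ge e^{A/5}f_0(1)$ on $I'$, the second estimate gives
$$\mathbb E\big[g(T_j')\mathbf 1_{I'}(T_j')\mid T_j\big]\le CAe^{-A/5}N^{1-b}/f_0(1).$$

By the first estimate, we can choose an integer $M\asymp N^{1-b}/f_0(1)$ with $g\ge10M$ on $I$. Fix $A$ so large that Markov's inequality gives $\mathbb P(g(T_j')\le M\mid T_j\in I)\ge\frac12$. The independent events $E_j=\{T_j\in I,\ g(T_j')\le M\}$ then satisfy
$$S:=\sum_j\mathbb P(E_j)\asymp Mf_0(1)/N\asymp N^{-b}.$$

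The variable $M^{-1}\sum_{i\ne j}g(T_i')$ is independent of $E_j$ and has mean at most one. It is therefore at most $4$ with probability at least $\frac34$. When this and $E_j$ both occur, $B(\hat y)\ge10$ and $B(\hat y')\le5$. By Bonferroni's inequality, this happens for some $j$ with probability at least $\frac34S-S^2\ge cN^{-b}$.

Averaging over $(\hat y,\hat y')$ shows that some fixed codebook makes (2) at least of order $N^{-b}$. Summing over observations proves part 3. ∎

## Appendix B. Proof of Theorem 2

Constants depend only on $v_0,v_1,K$. Since $0$ is affordable, we may assume $w:=w(\beta^\circ)\le w(0)$. Then $w\in[2v_0,v_1/2]$ and $\beta^{\circ T}\Sigma\beta^\circ\le C$.

Write $\theta=(\beta,v)$ and let $L(\theta)$ be the likelihood. Let $\Pi_n$ be the posterior, with mean $\langle\cdot\rangle$, and let $\Pi_{n-1}$ be the posterior without observation $n$. Put
$$r=y-X\beta,\qquad r^\circ=y-X\beta^\circ,\qquad\hat w=|r^\circ|^2/n,\qquad\ell=-\log p(y_n\mid y_{-n}).$$
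We must bound $\mathbb E\ell=-\mathcal E_n$ from above.

### B.1 Moment bounds

Let $\Xi=|y|^2+\int|X\beta|^2d\Pi$. By (D) and (P1), it is a sum of $n$ i.i.d. terms with bounded subexponential norm. So $G_0=\{\Xi\le Cn,\ \hat w\in[v_0,v_1]\}$ has probability at least $1-Ce^{-cn}$.

Jensen's inequality gives $\log m(y)\ge-C(n+\Xi)$. Therefore
$$\frac{d\Pi_n}{d\Pi}\le\exp\big(C(n+\Xi)-|r|^2/(2v_1)\big).\tag{3}$$
It follows that $\langle|r|^2\rangle\le C(n+\Xi)$. For a large constant $C_0$, the set $A_0=\{|r|^2\le C_0n\}$ satisfies $\Pi_n(A_0^c)\le e^{-n}$ on $G_0$.

With $\kappa=1/(2v_1)$, the variable
$$W=\int(1+\kappa\beta^T\Sigma\beta)^{n/2}e^{-\kappa|X\beta|^2/2}\,d\Pi$$
has mean one. Since $|r|^2\ge|X\beta|^2/2-|y|^2$, (3) and Jensen's inequality give
$$\langle(1+\kappa\beta^T\Sigma\beta)^3\rangle\le W^{6/n}e^{C(1+\Xi/n)}.$$
The right side has bounded expectation for large $n$. The same holds for $\Pi_{n-1}$, which is independent of $(x_n,y_n)$. Also $-C\le\ell\le C+C\int r_n^2\,d\Pi_{n-1}$. Hence
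$$\mathbb E\int r_n^6\,d\Pi_{n-1}\le C,\qquad\mathbb E\ell^2\le C.\tag{4}$$

### B.2 From the posterior to the leave-one-out loss

For a data-dependent set $A$, define
$$S=\langle\mathbf 1_A/p_\theta(y_n\mid x_n)\rangle=e^\ell\,\Pi_{n-1}(A).$$
Because $d\Pi_{n-1}/d\Pi_n\le Ce^{Cr_n^2}$, for every $H>0$
$$\Pi_{n-1}(A^c)\le\Pi_{n-1}(r_n^2>H)+Ce^{CH}\Pi_n(A^c).\tag{5}$$

Let $G$ be an event, and let $D$ be a random variable with $D\ge c>0$ on $G$. For $\epsilon\le\frac12$, put $E=G\cap\{\Pi_{n-1}(A^c)\le\epsilon\}$. On $E$ we have $\ell\le\log D+S/D-1+2\epsilon$. By (4),
$$\mathbb E\ell\le\mathbb E\big[\mathbf 1_G(\log D+S/D-1)\big]+2\epsilon+C\,\mathbb P(E^c)^{1/2}.\tag{6}$$
Since $\log\hat w\le\log w+\hat w/w-1$ and $\mathbb E\hat w=w$, we also have
$$\mathbb E\big[\mathbf 1_G\tfrac12\log(2\pi e\hat w)\big]\le-\mathcal E(\beta^\circ)+C\,\mathbb P(G^c).\tag{7}$$

### B.3 What the learned scale provides

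Work on $G_0$, and define
$$R=\frac{|r|^2}{nv},\qquad Z=(1-R)\frac{\hat w}v+\frac{r\cdot r^\circ}{nv}-1.$$
Move $\theta$ towards $(\beta^\circ,\hat w)$ along the path
$$\theta_s=\big((1-s)\beta+s\beta^\circ,\ v+(2s-s^2)(\hat w-v)\big),\qquad0\le s\le\tfrac12.$$
The derivative of $\log L(\theta_s)$ at $s=0$ is $-nZ$. On $A_0$, its second derivative is at most $Cn$ in absolute value. By (P2), $\int L(\theta_s)\,d\Pi\le(1-s)^{-K}m(y-sX\beta^\circ)$. Combining these facts gives
$$\langle\mathbf 1_{A_0}e^{-nsZ}\rangle\le e^{Cs+Cns^2}\,\frac{m(y-sX\beta^\circ)}{m(y)}.\tag{8}$$

### B.4 Proof of part 1

Take $\beta^\circ=0$, $G=G_0$, $A=A_0\cap\{Z\ge-\frac14\}$ and $D=\sqrt{2\pi\hat w}\,e^{y_n^2/(2\hat w)}$. Fix $s_0\in(0,\frac12]$ with $Cs_0\le\frac18$ in (8). Markov's inequality gives $\Pi_n(A^c)\le Ce^{-cn}$ on $G$. Take $\epsilon=1/n$, and let $H$ be a small multiple of $n$ in (5). Then (4) gives $\mathbb P(E^c)\le Cn^{-2}$.

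Left multiplication of $(X,y)$ by an orthogonal matrix preserves its law, as well as $\Pi_n$, $A$ and $G$. In $\mathbb E[\mathbf 1_GS/D]$ we may therefore replace $S/D$ by $\langle\mathbf 1_AF\rangle$, where
$$F=\sqrt{v/\hat w}\ \mathbb E_U\exp\Big(\frac{(U\cdot r)^2}{2v}-\frac{(U\cdot y)^2}{2\hat w}\Big)$$
and $U$ is a uniform unit vector. By Jensen's inequality in the squared radius, replacing $U$ by a $\mathrm N(0,I/n)$ vector can only increase $F$. The Gaussian integral gives, on $A$,
$$F\le\sqrt{\frac v{\hat w}}\,\det\Big(I-\frac{rr^T}{nv}+\frac{yy^T}{n\hat w}\Big)^{-1/2}=\Big[2(1-R)\frac{\hat w}v+\Big(\frac{r\cdot y}{nv}\Big)^2\Big]^{-1/2}\le(1+2Z)^{-1/2}.$$
The matrix is positive definite, since it has at most one nonpositive eigenvalue and its determinant is positive on $A$.

Now $(1+2Z)^{-1/2}=\mathbb E_he^{-hZ}$ with $h\sim\chi_1^2$. Use (8) with $s=h/n$ when $h\le s_0n$, and use $Z\ge-\frac14$ otherwise. This gives
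$$\langle\mathbf 1_AF\rangle\le\mathbb E\big[e^{C(h+h^2)/n};\,h\le s_0n\big]+\mathbb E\big[e^{h/4};\,h>s_0n\big]\le1+C/n.$$
By exchangeability, $\mathbb E[\mathbf 1_G\log D]=\mathbb E[\mathbf 1_G\frac12\log(2\pi e\hat w)]$. Part 1 follows from (6) and (7).

### B.5 Proof of part 2

Orthonormalise the linear functions in (D) together with $x\mapsto x^T\beta^\circ$. Let $Y$ be the $n\times d$ matrix whose columns are their sample values and $y$, so that $d\le K+2$. By (D), the second-moment matrix of a row of $Y$ is at least $cI$. Hence $Y^TY\succeq cnI$ with probability tending to one. Let $P$ be the projection onto $\mathrm{col}(Y)$, and put
$$g=Pr/v,\qquad\bar g=\langle g\rangle,\qquad q=|\bar g|^2/n.$$

*Posterior concentration of $g$.* We have $\nabla\log m=-\langle r/v\rangle$ and $\nabla^2\log m=\mathrm{Cov}_{\Pi_n}(r/v)-\langle1/v\rangle I$. Let $z$ be a column of $Y$, viewed as a vector field in $y$, and put $J=z\cdot\nabla\log m$. Gaussian integration by parts in $\varepsilon$ gives
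$$\mathbb E[z\cdot\nabla J]=\mathbb E\big[J\,(z\cdot\varepsilon/\sigma_*-\operatorname{div}z)\big]\le Cn^{3/2},$$
because the two factors have $L^2$ norms $O(n)$ and $O(\sqrt n)$. Also $z\cdot\nabla J=z^T(\nabla^2\log m)z$, with an extra term $J$ when $z=y$. So $\mathbb E\,\mathrm{Var}_{\Pi_n}(z\cdot r/v)\le Cn^{3/2}$. Summing over columns and using $Y^TY\succeq cnI$ gives $\langle|g-\bar g|^2\rangle=O_{\mathbb P}(\sqrt n)$.

*The good sets.* Fix a small $\delta>0$. Let $G$ be the part of $G_0$ on which $Y$ has full rank, $\langle|g-\bar g|^2\rangle\le n^{2/3}$, and $m(y-\delta X\beta^\circ)\le e^{n\delta^2}m(y)$. By affordability, $\mathbb P(G)\to1$. Let
$$A=A_0\cap\{Z\ge-C_1\delta\}\cap\{|g-\bar g|\le n^{3/8}\}.$$
For a large constant $C_1$, (8) with $s=\delta$ and Markov's inequality show that $\Pi_n(A^c)\to0$ uniformly on $G$. By (4) and (5), the last two terms of (6) tend to zero if $\epsilon\to0$ slowly enough.

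Define $\varsigma^2=|r-Pr|^2/(n-d)$ and $1/V=(v-\varsigma^2)/v^2$. On $A_0$,
$$1/V=(1-R)/v+|g|^2/n+O(1/n).$$
Since $r^\circ\in\mathrm{col}(Y)$, we have $r\cdot r^\circ/(nv)=g\cdot r^\circ/n\le\frac12(\hat w|g|^2/n+1)$. Insert this into $Z\ge-C_1\delta$, and note that $q\le C$ on $G$. For large $n$ we obtain, on $G$ and $A$,
$$\frac1V\ \ge\ \frac12\Big(q+\frac1{\hat w}\Big)-C\delta\ =:\ \frac1{V_*}.\tag{9}$$
For small $\delta$, $V_*$ is bounded above and below by positive constants.

*Averaging over rotations.* Given $Y$, the part of $X$ not explained by the chosen linear functions has i.i.d. centred Gaussian rows. Rotations that fix $\mathrm{col}(Y)$ pointwise therefore preserve the conditional law of the data. They also preserve $\Pi_n$, $g$, $A$ and $G$.

Under a uniform such rotation, $r_n$ becomes $vg_n+\xi$. Here $\xi$ is a coordinate of a uniform point on a sphere, and $\mathbb Ee^{s\xi}\le e^{s^2\varsigma^2/2}$ for all real $s$. Use the identity $e^{x^2/2}=\mathbb Ee^{x\zeta}$ with $\zeta\sim\mathrm N(0,1)$. It shows that the average of $1/p_\theta(y_n\mid x_n)$ is at most $\sqrt{2\pi V}e^{Vg_n^2/2}$. On $A$ this is at most
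$$D:=\sqrt{2\pi V_*}\exp\Big(\tfrac12V_*\big(|\bar g_n|+n^{3/8}P_{nn}^{1/2}\big)^2\Big).$$
The variable $D$ is invariant under these rotations, so $\mathbb E[\mathbf 1_GS/D]\le\mathbb P(G)$.

By exchangeability and $\operatorname{tr}P=d$,
$$\mathbb E[\mathbf 1_G\log D]=\tfrac12\mathbb E\big[\mathbf 1_G(\log(2\pi V_*)+V_*q)\big]+o(1).$$
Finally, (9) gives
$$\log V_*+V_*q\le\log\hat w-1+V_*(1/\hat w+q)\le\log\hat w+1+C\delta.$$
By (6) and (7), $\mathbb E\ell\le-\mathcal E(\beta^\circ)+C\delta+o(1)$. Let $\delta\downarrow0$. ∎

## Appendix C. Proof of Theorem 3

### C.1 Sparse vectors are affordable when $\alpha ps\ll n^2$

Let $\beta^\circ$ be supported on a set $S$ of size at most $s$, with $|\beta^\circ|\le K$. Since $\log p=o(n)$, all columns of $X$ have squared norm at most $2n$ with probability tending to one. On that event we show that $\log m(y-X\beta^\circ)\le\log m(y)+o(n)$, uniformly in $y$. The same argument applies to $\delta\beta^\circ$, so Theorem 2 then gives part 1.

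Condition on $v$. The local variances $\lambda_j=v\tau^2\phi_j$, with total $T=\sum_j\lambda_j$, have density
$$f(\lambda)\propto T^{a-\alpha p}(1+T/v)^{-a-b}\prod_j\lambda_j^{\alpha-1}.$$
Fix $\epsilon>0$. Choose $h=h_n$ with $nh\to\infty$, $sh\to0$ and $\alpha psh=o(n)$. This is possible because $s=o(n)$ and $\alpha ps=o(n^2)$. With $U_0,U_j$ independent and uniform on $[1,2]$, put
$$\lambda'=(T+\epsilon U_0)\phi,\qquad\lambda_j''=\lambda_j'+hU_j\mathbf 1\{j\in S\}.$$

The log-density of $T$ is Lipschitz on $[\epsilon,\infty)$, and $T+\epsilon U_0$ has density at most $1/\epsilon$. So $\lambda'$ has density at most $C_\epsilon f\,\mathbf 1\{T\ge\epsilon\}$.

In passing to $\lambda''$, the factor involving $T$ changes by at most $(1+2sh/\epsilon)^{\alpha p+b}=e^{o(n)}$. Each $j\in S$ contributes the factor
$$\int_1^2(1-hx/\lambda_j)^{\alpha-1}\,\mathbf 1\{hx<\lambda_j\}\,dx\le4/\alpha.$$
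Indeed, the integral is at most $2$ if $\lambda_j\ge4h$, and it is always at most $\lambda_j/(h\alpha)$. As $s\log(4/\alpha)=o(n)$, the vector $\lambda''$ has density at most $e^{o(n)}f$.

Write $L_y$ for the likelihood at $y$. Given the variances, let $\beta\sim\mathrm N(0,\operatorname{diag}\lambda)$ and $\zeta\sim\mathrm N(0,\operatorname{diag}(\lambda''-\lambda))$ be independent. The density bound gives
$$m(y)\ge e^{-o(n)}\,\mathbb EL_y(\beta+\zeta,v).$$
Shifting the law of $\zeta$ by $\beta^\circ$ costs at most $K^2/(2h)=o(n)$ in Kullback–Leibler divergence. A change of measure and Jensen's inequality give
$$\begin{aligned}\log\mathbb E_\zeta L_y(\beta+\zeta,v)&\ge\mathbb E_\zeta\log L_y(\beta+\beta^\circ+\zeta,v)-o(n)\\&\ge\log L_{y-X\beta^\circ}(\beta,v)-n(2\epsilon+2sh)/v_0-o(n).\end{aligned}$$
Exponentiating and averaging gives $\log m(y)\ge\log m(y-X\beta^\circ)-2n\epsilon/v_0-o(n)$. Since $\epsilon$ is arbitrary, the claim follows.

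### C.2 The signal is missed when $\alpha ps\gg n^2$

Under the prior, $\beta$ has the same direction as the vector $\omega$ with entries $\omega_j=\sqrt{\gamma_j}\,Z_j$. Here $\gamma_j\sim\mathrm{Gamma}(\alpha,1)$ and $Z_j\sim\mathrm N(0,1)$ are independent. Since $\mathbb P(\gamma_j\ge1)\ge c\alpha$, we have $\mathbb Ee^{-\omega_j^2}\le e^{-c\alpha}$. Also $\mathbb Ee^{\pm\omega_j}=2^\alpha$. Apply Chernoff bounds to $|\omega|^2$ and to the sum of the $\omega_j$ over the support of $\beta^*$. For fixed $\delta>0$, they give
$$\Pi\big(|\beta^*\cdot\beta|\ge\delta|\beta|\big)\le e^{-c\alpha p/2}+2^{1+\alpha s}e^{-\delta\sqrt{c\alpha ps/2}}.$$

Now $\alpha s=o(n)$, $\alpha p/n\to\infty$ and $\sqrt{\alpha ps}/n\to\infty$. So this probability is eventually below $e^{-Cn}$ for every $C$. By (3) and the moment bound on $|\beta|$ in Section B.1, the variable $\kappa=\beta^*\cdot\beta/2$ satisfies $\Pi_{n-1}(|\kappa|>\delta)\to0$ in probability.

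Let $q_0$ be the $\mathrm N(0,2)$ density, which is the true density of $y_n$. Given $y_n$, the variable $x_n^T\beta$ is normal with mean $\kappa y_n$ and constant variance. Hence, for fixed $\theta$ with $\kappa\ne1$,
$$\mathbb E\big[p_\theta(y_n\mid x_n)/q_0(y_n)\big]=1/|1-\kappa|.$$
Take $\delta<1$. Split $p(y_n\mid y_{-n})/q_0(y_n)=P_1+P_2$ according to whether $|\kappa|\le\delta$ or not. Then $\mathbb EP_1\le1/(1-\delta)$ and $P_2\le Ce^{y_n^2/4}\Pi_{n-1}(|\kappa|>\delta)$. Jensen's inequality and dominated convergence give
$$\mathcal E_n-\mathcal E(0)\le\mathbb E\log(P_1+\delta)+\mathbb E\log(1+P_2/\delta)\le\log\Big(\frac1{1-\delta}+\delta\Big)+o(1).$$
Let $\delta\downarrow0$. The matching lower bound is Theorem 2. ∎
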